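# A short proof of ergodicity for two hard balls in integrable polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bálint and Troubetzkoy showed that two equal hard disks in a square, an equilateral triangle, a 45–45–90° triangle or a 30–60–90° triangle form a hyperbolic and ergodic system. We give a shorter proof. Outside a negligible set, a non-sufficient regular orbit eventually moves in a product of two billiards, and we exclude such orbits by varying the ratio of the speeds of the factors. As in the original paper, ergodicity of small disks in the square is quoted from Szász.

## 1. Introduction

The Boltzmann–Sinai hypothesis, that hard balls on a flat torus are ergodic once the trivial integrals are fixed, was settled by Simányi [S2]. Much less is known for containers with walls. Simányi [S1] treated two balls in a box, and Bálint and Troubetzkoy [BT] treated two disks in the four polygons that tile the plane by reflections. We know of no later proof of their theorem. Here we prove it again: for every radius the system is hyperbolic (Corollary 4.4), and it is ergodic and Bernoulli on each component of the phase space (Theorem 4.8).

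Like [BT], we unfold the system to a cylindric billiard and apply the local ergodicity theorem. The work is to verify the Chernov–Sinai Ansatz and to show that the non-sufficient points separate nothing. For this, [BT] use the ergodicity of several sub-billiards [B, Sz1], the weak and strong ball-avoiding theorems [Sz2], stable manifolds of points on hypersurfaces, topological dimension theory, and a six-case analysis of collision sequences. We replace these by one observation.

The only sub-billiards that matter are products. A point of a product is a triple $(y,y',c)$, where $c$ is the ratio of the two speeds, and changing $c$ changes neither factor orbit. Two short lemmas show that the orbit runs into one of the omitted cylinders

- for almost every pair $(y,y')$ and *every* $c$;
- for *every* regular $y$ with infinitely many collisions, every typical $y'$ and almost every $c$.

The first statement handles hypersurfaces transversal to the $c$-direction, and the second handles those tangent to it. The same two statements give the connectivity.

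The unfolding, the islands and the computation in Lemma 3.1 come from [BT] and [S1]. The monotone form on normal vectors is from Chernov and Simányi [CS]. Lemma 2.2 is a familiar metric fact of Weyl type, and Lemma 2.3 is a standard kind of martingale estimate. Their use for cylindric billiards appears to be new.

One case is not reproved: ergodicity in the square when the disks can pass each other. It predates [BT], who deduce it from Szász's theorem [Sz1], and we do the same. Subsection 5.1 explains why.

Section 2 contains the background. Section 3 deals with finite orbit segments. Section 4 treats the products and proves the theorem.

## 2. Basic definitions

### 2.1. Phase space

Let $P$ be the open polygon available to the centres of the disks, and let $R$ be their diameter. The square has side $1$. Components of the phase space always mean components of its interior,
$$\{(q_1,q_2)\in P^2:|q_1-q_2|>R\}\times\mathbb S^3 .$$

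Identify the plane with $\mathbb C$. The reflections in the sides of $P$ generate a discrete group $W$, with translation lattice $\Lambda$ and finite group $G$ of linear parts. Its mirror lines are the *walls*. For the triangles there are at least three wall directions. Point stabilizers in $W$ are generated by reflections, so two perpendicular walls pass through the centre of any half-turn in $W$.

When $z_1,z_2\in\mathbb C$ are folded into $P$, their distance becomes $\min_{g\in W}|z_1-gz_2|$. Unfolding therefore gives the billiard in $\mathbb C^2/\Lambda^2$ outside the cylinders
$$C_g=\{|z_1-gz_2|<R\},\qquad g\in W .$$
The *direction* of $C_g$ is the linear part $\gamma$ of $g$, and its generator is $A_\gamma=\{(\gamma a,a):a\in\mathbb C\}$. The group $W\times W$ acts by symmetries, and can move any cylinder to $C_{\rm id}$.

Each component of the original flow is a locally isometric factor of a component of the unfolded flow. We therefore fix a component $Q$ of the unfolded table and work on $M=Q\times\mathbb S^3$, which has dimension $7$.

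### 2.2. Measure theory

*Hypersurfaces* are connected and real analytic. An analytic equation that holds on a subset of positive measure of a hypersurface holds on all of it. A subset of $M$ is *negligible* if it is covered by countably many hypersurfaces and meets each of them in a set of zero $6$-dimensional measure. In any chart, almost every line parallel to a given axis misses a negligible set.

**Lemma 2.1.** *Let $F$ be closed in a box $U\subset\mathbb R^n$, and let $f$ be a.e. constant near each point of $U\setminus F$. If almost every line parallel to some axis misses $F$, then $f$ is a.e. independent of that coordinate.*

*Proof.* The set $F$ is null. The locally constant version of $f$ on $U\setminus F$ is constant on each line that misses $F$. ∎

**Lemma 2.2.** *Let $V\subset(0,\infty)$ have asymptotic density $\beta>0$, and let $t_k\to\infty$. For almost every $c>0$, some $ct_k$ belongs to $V$.*

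*Proof.* In any interval, the proportion of $c$ with $ct_k\in V$ tends to $\beta$. The exceptional set thus fills at most the proportion $1-\beta$ of every interval, so it has no density point. ∎

**Lemma 2.3.** *Let $T$ be a K-automorphism of $(X,\nu)$, and let $h=\nu(H)>0$ and $\beta>0$. For each large $n$ let $\mathcal D_n$ be a family of $O(n)$ subsets of $\{1,\dots,n\}$, each with at least $\beta n$ elements. Then for almost every $y$ and all large $n$, every $D\in\mathcal D_n$ contains a $k$ with $T^ky\in H$.*

*Proof.* Let $\mathcal F_N$ be generated by the events $\{T^{-j}y\in H\}$, $j\ge N$. By the K-property, $\nu(H\mid\mathcal F_N)\to h$. Fix $N$ so that the set $\{\nu(H\mid\mathcal F_N)<h/2\}$ has measure less than $\beta/2$. Call a time $k$ *good* if $T^ky$ is outside this set. By the ergodic theorem, for almost every $y$ and large $n$, every $D\in\mathcal D_n$ has at least $\beta n/2N$ good times in some residue class modulo $N$.

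Fix $D$ and a class, and examine their common elements in increasing order. The record of visits to $H$ up to time $k-N$ determines whether $k$ is good. Given that record, a good $k$ is a visit with probability at least $h/2$. So the probability of at least $\beta n/2N$ good times and no visit is at most $(1-h/2)^{\beta n/2N}$. These bounds are summable over the classes, $D$ and $n$, and the Borel–Cantelli lemma applies. ∎

### 2.3. Semi-dispersing billiards

An orbit is *singular* if it has a tangential or multiple collision, and *regular* otherwise. Let $S^+$ be the set of singular collisions with their outgoing velocities. We use the following standard facts; see [KSS] and [S1, §2].

- Collisions do not accumulate in finite time.
- Regular segments depend analytically on their initial point.
- Points with singular orbits lie on countably many hypersurfaces, namely the forward images of $S^+$ and their time reversals.
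- Points whose orbits have more than one simple singularity form a negligible set.

A vector $w$ is *neutral* for a regular segment if translating the initial position by small multiples of $w$ changes none of the velocities. Equivalently, when $w$ is carried along by the same reflections as the velocity $v$, it lies in $A+\mathbb Rv$ at each collision with a cylinder of generator $A$. The segment is *sufficient* if only multiples of $v$ are neutral. A point is (forward) sufficient if its (forward) orbit contains a sufficient segment. For an orbit with one singularity this is required of both branches.

We quote two general theorems, both of which [BT] also use.

**Theorem 2.4** (Hyperbolicity; [SC, KS, CH, OW]). *Suppose that almost every point of a semi-dispersing billiard is sufficient. Then almost everywhere the only zero Lyapunov exponent is that of the flow direction. Up to a null set, the phase space is a countable union of ergodic components of positive measure, and the flow on each is Bernoulli.*

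**Theorem 2.5** (Local ergodicity; [SC, KSS, BCST]). *Consider a semi-dispersing billiard with algebraic boundary. Assume the Chernov–Sinai Ansatz: almost every point of $S^+$ has no other singularity and is forward sufficient. Then every sufficient point with at most one singularity has a neighbourhood contained, up to a null set, in one ergodic component.*

Finally, let $\Sigma$ be a hypersurface tangent to the flow. Transport its normal covector $\zeta\cdot dq+\eta\cdot dv$ along a regular orbit, and put $\Theta=-\zeta\cdot\eta$. In free flight $\dot\zeta=0$ and $\dot\eta=-\zeta$, so $\dot\Theta=|\zeta|^2$. At a collision $\Theta$ increases by a nonnegative quadratic form in $\eta$, which vanishes only if $\eta$ is neutral for that collision [CS]. This has two consequences.

**(N1)** If $\zeta=0$ on two flights, then $\zeta=0$ on all flights between them.

**(N2)** On forward images of $S^+$ we have $\Theta>0$.

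For (N2), note that $\eta=0$ at the singular instant. Indeed, turning a ray about the singular point keeps it singular to first order.

## 3. Islands

An *island* is a maximal run of consecutive collisions with cylinders of one direction. A *transition* is the flight between two islands. To study an island we make its direction $1$ by a symmetry, and write
$$v=(m+r,\,m-r).$$
Superscripts $-$ and $+$ refer to the incoming and outgoing transitions, and $\gamma^\pm\ne1$ are the directions of the neighbouring islands.

During the island $m$ is constant, and $z_1-z_2$ moves in a planar billiard with circular scatterers. A parallel beam leaves such a billiard divergent. This gives:

**(T)** Translating the position on the incoming transition can turn $r^+$ while $m$ and $r^-$ stay fixed. The same holds in reversed time.

For either transition, omitting the superscript, put
$$
d=\begin{cases}u&\text{if $\gamma$ is the reflection with axis $\mathbb Ru$},\\[2pt]
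m-\kappa r,\quad \kappa=\dfrac{\gamma+1}{\gamma-1},&\text{if $\gamma$ is a rotation.}\end{cases}
$$
Note that $\kappa=0$ exactly for the half-turn $\gamma=-1$.

**Lemma 3.1.** *We have $d\neq0$. Suppose that $w$ is neutral for the collisions at both ends of the transition, and that $\Pi=\operatorname{span}(v,w)$ is a plane. Then $\Pi\cap A_1=\mathbb R(d,d)$, unless $\gamma$ is a reflection and $r\perp u$.*

*Proof.* The collisions are not tangential, so $v\notin A_1\cup A_\gamma$. By neutrality, $\Pi$ meets each of $A_1$ and $A_\gamma$ in a line.

Let $\gamma$ be a reflection. If the two lines coincide, they equal $A_1\cap A_\gamma=\mathbb R(u,u)$. Otherwise $v\in A_1+A_\gamma$, which means $r\perp u$.

If $\gamma$ is a rotation, then $\mathbb C^2=A_1\oplus A_\gamma$, so the two lines are spanned by the two components of $v$. Solving $v=(a,a)+(\gamma b,b)$ gives $a=m-\kappa r$, and $a\ne0$ because $v\notin A_\gamma$. ∎

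Call an island *poor* if $\gamma^-=\gamma^+$ and this element is an involution. Call it *rich* otherwise.

**Lemma 3.2.** *Consider a regular, non-sufficient forward orbit with infinitely many islands. Each island after the second satisfies one of*
$$r^-\cdot u^-=0,\qquad r^+\cdot u^+=0,\qquad \det(d^-,d^+)=0,\tag{3.1}$$
*where the first two equations occur only for reflections. If the island is rich, each equation can be violated by an arbitrarily small translation of the position on one of the four nearest transitions. In particular, it does not hold on an open set.*

*Proof.* The reflections of the island fix $A_1$ pointwise, so they preserve the line $\Pi\cap A_1$. Lemma 3.1 now gives (3.1).

By (T), we can violate the first two equations, and also the third if $\kappa^-\ne0$ or $\kappa^+\ne0$. There remains the third equation when $\gamma^-$ and $\gamma^+$ are distinct involutions. For two reflections it is false. Otherwise it reads $\det(u,m)=0$, and one neighbour has direction $-1$. In that neighbour $z_1+z_2$ moves in a planar dispersing billiard, so a translation on its far side turns $m$. ∎

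**Proposition 3.3.** *The points whose forward orbits are regular, are not sufficient, and contain infinitely many rich islands form a negligible set.*

*Proof.* By Lemma 3.2 they lie on countably many hypersurfaces. Suppose they have positive measure in a hypersurface $\Sigma$. By countability and analyticity, we may shrink $\Sigma$ so that:

- its points share a long initial sequence of collisions, containing rich islands with indices $j,k,l$, where $3\le j\le k-2$ and $l\ge k+2$;
- each rich island from the $j$th to the $(l+1)$st satisfies a fixed equation (3.1) on all of $\Sigma$.

The solution set of such an equation contains $\Sigma$ and has no interior. Hence any vector field whose flow preserves the equation is tangent to $\Sigma$. This applies to the billiard flow, and to translations along the generator of the island. So $\zeta$ is orthogonal to that generator on both adjacent transitions.

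We claim that $\zeta=0$ on a transition adjacent to island $j$. If its equation involves only one of $v^-$ and $v^+$, then all translations on that transition preserve it, and the claim follows. Otherwise $\kappa^-\kappa^+\ne0$, so island $j+1$ is also rich. On the transition between the two, $\zeta$ is orthogonal to both generators, and these span $\mathbb C^2$.

The same holds for island $l$. By (N1), $\zeta=0$ on the four transitions nearest to island $k$. Small translations there preserve $\Sigma$, contrary to Lemma 3.2. ∎

## 4. Tails

### 4.1. Splitting

Consider a regular forward orbit with infinitely many collisions but finitely many rich islands. From some time on, and after a symmetry, it meets only the directions $1$ and $\gamma$, where $\gamma$ is an involution. We call this part of the orbit a *$\gamma$-tail*. If only one direction persists we take $\gamma$ to be a reflection, so in a $(-1)$-tail both directions occur infinitely often.

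Fix $\gamma$, and *erase* all cylinders whose direction is not $1$ or $\gamma$. Put
$$E'=\mathbb R(u,u)\ \text{ if $\gamma$ is the reflection in $\mathbb Ru$},\qquad E'=A_1\ \text{ if }\gamma=-1,$$
and let $E=(E')^\perp$. Both are lattice subspaces. On a finite cover of the torus, the remaining billiard is the product of a billiard along $E$ and one along $E'$:

- For a reflection, the first factor is three-dimensional, and the second is uniform motion on a circle.
- For the half-turn, both factors are planar billiards with circular scatterers.

A phase point with both velocity components nonzero has coordinates $(y,y',c)$. Here $y$ and $y'$ are unit-speed phase points of the factors, and $c>0$ is the ratio of the speeds. Up to a constant change of time, its orbit is $(y_t,y'_{ct})$.

We will use the following remark twice. If the midpoint of the segment $[z_1,gz_2]$ lies on a wall that is not parallel to the segment, then the reflection $\rho$ in that wall satisfies
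$$|z_1-\rho gz_2|<|z_1-gz_2|.\tag{4.1}$$

**Lemma 4.1.** *In each factor that has scatterers, almost every point is sufficient.*

*Proof.* In a planar factor almost every orbit has a collision, and one collision suffices.

In the three-dimensional factor, a plane $\Pi\subset E$ cannot contain $(u,u)$. By Lemma 3.1, a transition therefore gives sufficiency unless $r\perp u$, which is a null condition. It remains to show that almost no forward orbit avoids one of the two directions, say $\gamma$.

Such an orbit follows the product of a planar billiard, for $z_1-z_2$, and a uniform motion of the pair perpendicular to $u$. By recurrence, almost every planar orbit has collisions, at times $t_k\to\infty$, converging to a collision at which the segment between the disks is not parallel to $u$. Slide this segment until its midpoint is on a wall parallel to $u$. By (4.1), we are then inside a cylinder of direction $\gamma$. The uniform motion visits a small arc around this position at a set of times of positive density. By Lemma 2.2, the orbit enters that cylinder for almost every ratio of the speeds. ∎

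Thus Theorem 2.4 applies to these factors. Call a point of a factor *typical* if its forward orbit is regular and equidistributes in an ergodic component of positive measure. Almost every point is typical, and for the circle every point is.

**Lemma 4.2.** *Let $p$ be a point on the boundary of a scatterer of the first factor, and let $y'$ be typical. If $P$ is the square and $\gamma$ is a reflection, assume that the segment between the disks at $p$ is not perpendicular to $u$. Then there is a position $p'$ such that $(p,p')$ is inside an erased cylinder, and $y'$ visits every ball around $p'$ with positive frequency.*

*Proof.* Let $|z_1-gz_2|=R$ at $p$.

Suppose $\gamma$ is a reflection. Moving $p'$ slides the segment $[z_1,gz_2]$ along $u$. Some wall is parallel neither to $u$ nor to the segment. Slide the midpoint onto it and apply (4.1). The direction of $\rho g$ is not $1$ or $\gamma$, so $C_{\rho g}$ is erased.

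Suppose $\gamma=-1$, and let $p'$ lie on a scatterer $|z_1-g'z_2|=R$ of the second factor. The vectors $a=z_1-gz_2$ and $b=z_1-g'z_2$ are determined by $p$ and $p'$ respectively. Put the origin at the centre of the half-turn $g'g^{-1}$, and let $\rho$ and $-\rho$ be the reflections in two perpendicular walls through it. Then $z_1=(b+a)/2$ and $gz_2=(b-a)/2$, so
$$|z_1\mp\rho gz_2|^2=R^2\mp\tfrac12\,(b\cdot\rho b-a\cdot\rho a).$$
Given $a$, one of these two numbers is less than $R^2$ for all but finitely many $b$. The component of $y'$ has positive measure, so its support contains infinitely many collision points. Take $p'$ among them, outside the finite exceptional set. ∎

Let $\mathcal O$ be the set of $(y,y',c)$ whose product orbit enters an erased cylinder before either factor meets a singularity. This set is open, and *it contains no point of a $\gamma$-tail*.

**Proposition 4.3.**

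(a) *For almost every $(y,y')$, we have $(y,y',c)\in\mathcal O$ for every $c>0$.*

(b) *Let $P$ be a triangle, or let $\gamma=-1$. If $y$ is forward regular with infinitely many collisions and $y'$ is typical, then $(y,y',c)\in\mathcal O$ for almost every $c$. For $\gamma=-1$ the factors may be exchanged.*

*Proof.* (b) Choose collisions of $y$, at times $t_k\to\infty$, converging to a point $p$. Take $p'$ from Lemma 4.2. Apply Lemma 2.2 to the set of times at which $y'$ is in a small ball around $p'$.

(a) Fix a typical $y'$, an ergodic component $X$ of the first factor, and $C>1$. Since $X$ has positive measure, its support contains a collision point $p$ to which Lemma 4.2 applies. Choose $\delta>0$ so that $B(p,\delta)\times B(p',3\delta)$ lies in an erased cylinder. Put $\varepsilon=\delta/C$. Let $T$ be the time-$\varepsilon$ map of $X$, and let $H$ be the set of points of $X$ positioned in $B(p,\delta)$.

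For each $n$, choose $O(n)$ numbers $c_0$ that are $\delta/(n\varepsilon)$-dense in $[1/C,C]$, and put
$$D(c_0)=\{1\le k\le n:\ y'_{c_0k\varepsilon}\in B(p',2\delta)\}.$$
The sampling times are at most $\delta$ apart. Hence $c_0\varepsilon\,\#D(c_0)$ is at least the time that $y'$ spends in $B(p',\delta)$ up to $c_0n\varepsilon$. So $\#D(c_0)\ge\beta n$ for large $n$, with $\beta>0$ independent of $c_0$ and $n$.

If $|c-c_0|\le\delta/(n\varepsilon)$ and $k\in D(c_0)$, then $y'_{ck\varepsilon}\in B(p',3\delta)$. By Lemma 2.3, almost every $y\in X$ therefore satisfies $(y,y',c)\in\mathcal O$ for all $c\in[1/C,C]$. The set of pairs $(y,y')$ with this property is open, so Fubini's theorem applies. Let $C\to\infty$. ∎

### 4.2. Applications of splitting

If a forward orbit has finitely many collisions, then eventually $v_1-\alpha v_2$ is parallel to a lattice vector for every $\alpha\in G$. Taking $\alpha=1$ and a nontrivial rotation gives two independent conditions, so such points form a negligible set. Together with Proposition 3.3, this shows:

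**(★)** Outside a negligible set, every regular forward orbit is sufficient or has a tail.

A tail has coordinates $(y,y',c)$ unless $\gamma$ is a reflection and $v\perp(u,u)$. In that exceptional case we call it *stalled*. Undoing the symmetry, the velocity of a stalled tail stays orthogonal to one of the finitely many vectors
$$e=(\alpha u,u),\qquad \alpha\in G,\quad u\text{ a unit wall direction}.$$
Let $Z\subset\mathbb S^3$ be the union of the great spheres $e^\perp$.

**Corollary 4.4.** *For all four polygons and every $R$, almost every point is sufficient, and the flow is hyperbolic.*

*Proof.* Points with stalled tails form a null set, and so do points with other tails, by Proposition 4.3(a). Apply (★) and Theorem 2.4. ∎

Until Theorem 4.8 we assume that $P$ is a triangle, or that $P$ is the square and $R\ge1$. In the latter case every reflection tail is stalled. Otherwise $(z_1+z_2)\cdot u$ would reach an even integer, for a unit vector $u$ and the origin at a vertex. At that moment the folded centres have the same coordinate along $u$, and the orbit meets the closure of an erased cylinder. Thus Proposition 4.3(b) is available for every tail that is not stalled.

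**Proposition 4.5.** *On any hypersurface $\Sigma$, almost every forward regular point is forward sufficient or has a stalled tail. If $\Sigma$ is tangent to the flow and $\Theta>0$, then almost every forward regular point is forward sufficient.*

*Proof.* Suppose the first claim fails. By (★), after applying the flow and a symmetry, a subset of $\Sigma$ of positive measure consists of points $(y,y',c)$ of $\gamma$-tails. These points lie outside $\mathcal O$.

Where $\partial_c$ is transversal to $\Sigma$, the projection to $(y,y')$ is a local diffeomorphism. By Proposition 4.3(a), almost every such point is in $\mathcal O$. So $\partial_c$ is tangent to $\Sigma$ on a set of positive measure, hence everywhere. Locally, then, $\Sigma=\Sigma'\times I$, where $I$ is an interval of values of $c$.

For a reflection, every $y'$ is typical. For the half-turn, at each point of $\Sigma'$ at least one of the two projections to the factors is a submersion. So almost every point of $\Sigma'$ has $y$ or $y'$ typical. In both cases Proposition 4.3(b) and Fubini's theorem give a contradiction.

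If stalled tails have positive measure in $\Sigma$, then a forward image of a piece of $\Sigma$ coincides with a piece of $\{v\perp e\}$. There $\zeta=0$, so $\Theta=0$. Since $\Theta$ does not decrease, this is impossible when $\Theta>0$ on $\Sigma$. ∎

**Corollary 4.6.** *The Chernov–Sinai Ansatz holds.*

*Proof.* Combine (N2) with Proposition 4.5. ∎

So Theorem 2.5 applies. Let $f$ be the indicator function of an invariant set. Let $F$ be the set of points of $Q\times(\mathbb S^3\setminus Z)$ near which $f$ is not a.e. constant. It contains no sufficient point with at most one singularity.

**Lemma 4.7.** *The intersection of $F$ with any hypersurface is negligible.*

*Proof.* By Proposition 4.5, it is enough to show that the singular points of $F$, and its regular points with stalled tails, form negligible sets.

Almost every point on a forward image of $S^+$ has one singularity and is forward sufficient, so it is not in $F$. Together with time reversal, this disposes of the singular points.

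Let $x\in F$ be regular, with a stalled tail on which $v\perp e$. The initial velocity is not in $Z$, so there is a last collision that changes $v\cdot e$. Its generator $A$ does not contain $e$. Thus $x$ lies on one of countably many hypersurfaces defined by the condition that $v\perp e$ just after such a collision.

On this hypersurface $(\zeta,\eta)=(0,e)$ after the collision. The vector $e$ is neutral for the collision only if $v\in A+\mathbb Re$. This is a null condition, since $A+\mathbb Re\ne e^\perp$. Elsewhere $\Theta<0$ just before the collision. By Proposition 4.5 in reversed time, almost every regular point of the hypersurface is sufficient, and so is not in $F$. ∎

**Theorem 4.8.** *For each of the four integrable polygons and every radius, the system of two hard balls is ergodic, and indeed Bernoulli, on each component of its phase space. In particular, it is ergodic when the phase space is connected.*

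*Proof.* By Corollary 4.4 and Theorem 2.4, only ergodicity needs proof. First let $P$ be a triangle, or the square with $R\ge1$.

*The set $F$ is empty.* By (★), the locally compact set $F$ is covered by countably many compact sets of two kinds. Those of the first kind lie in hypersurfaces. Those of the second kind are carried, by a regular piece of the flow and a symmetry, into the complement of a set $\mathcal O$ for which Proposition 4.3(b) holds.

If $F\ne\emptyset$, Baire's theorem gives an open set $U\subset Q\times(\mathbb S^3\setminus Z)$ such that $F\cap U$ is nonempty and lies in one of these compact sets. We show that, after shrinking $U$ to a box around a point of $F$, almost every line in each coordinate direction misses $F$. Lemma 2.1 then makes $f$ a.e. constant on $U$, a contradiction.

For a set of the first kind this follows from Lemma 4.7. For the second kind, take $U$ to be a box in the coordinates $(y,y',c)$. By Proposition 4.3(a), almost every line in the $c$-direction misses $F$. So $f$ is independent of $c$, and $F\cap U=F'\times I$.

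Let $(y,y')\in F'$ with $y'$ typical. By Proposition 4.3(b), the orbit of $y$ is singular or has finitely many collisions. Such $y$ lie on countably many hypersurfaces, so this part of $F\cap U$ is negligible by Lemma 4.7. For a reflection, this part is all of $F\cap U$. For the half-turn we may exchange the factors, which leaves only points where neither $y$ nor $y'$ is typical. Almost every coordinate line misses these too.

*The function $f$ is constant.* Since $F=\emptyset$ and $Q$ is connected, $f$ depends only on $v$ and is constant on each component of $\mathbb S^3\setminus Z$. Suppose it jumps across a piece of some sphere $e^\perp$. The finitely many spheres with this property are permuted by the reflections at $\partial Q$. Along each face of $\partial Q$ the normal vector sweeps out an arc, so $e$ must lie in the generator of every face. Then $e$ is neutral for every regular orbit, contrary to Corollary 4.4.

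*The square with $R<1$.* Szász's theorem [Sz1], in the form used in [BT], concerns a connected table in a cubical torus whose scatterers are round cylinders with base spaces spanned by coordinate axes. It states that the flow is a K-flow if these sets of axes form a connected cover of all the axes.

Write $z_j=s_j+it_j$, and take the coordinates $s_1\pm s_2$ and $t_1\pm t_2$ modulo $4$. This gives a finite cover of the unfolded billiard, and its table is connected for $R<1$. The four base spaces pair each of the first two axes with each of the last two, so the theorem applies. For $R<1/2$ this case is also the theorem of [S1]. ∎

## 5. Further remarks and outlook

### 5.1. The square

The square differs from the triangles only in Lemma 4.2. If one disk touches the other from directly above, the pair can slide horizontally without meeting an erased cylinder, because there is no third wall direction. Proposition 4.3(b) can then fail for reflection tails whose collisions become asymptotically vertical. This is the only reason for quoting [Sz1].

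### 5.2. Other polygons

Section 3 concerns only finite orbit segments. The essential use of integrability is in Subsection 4.1, where erasing cylinders leaves a product on a torus. For other rational polygons the unfolded surface has cone points, which destroy this product structure. The question raised in [BT] for those polygons is not answered here.
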